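\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\muin}{\mu_{\mathrm{in}}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Extremal rankings in directed configuration models]
{Extremal rankings in directed configuration models: a short proof}
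\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Caputo, Perarnau and Quattropani studied the random walk on a directed configuration model whose out-degrees are bounded and whose in-degrees have a bounded $(2+\eta)$-moment. They showed that the largest in-degree determines the largest stationary value up to a logarithmic factor, and that a power law for the in-degrees passes, with its index, to the stationary distribution and to PageRank. We give a short, self-contained proof of these three theorems under the same hypotheses. All the upper bounds come from one pointwise inequality, and all the lower bounds reduce to one second moment computation. An elementary polylogarithmic mixing estimate takes the place of the cutoff theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a directed graph, the stationary probability of a vertex can depend on the whole graph. Cai, Caputo, Perarnau and Quattropani~\cite{CCPQ} proved that in sparse random digraphs the in-degrees nevertheless govern the largest stationary values, and also the largest PageRank scores. Their argument first establishes cutoff for the random walk, and then treats the maximum, the power-law tail and PageRank by separate estimates. This paper gives a much shorter route to the same conclusions. We fix the model and state the results first. Section~\ref{sec:related} then compares the two proofs and records which ideas are borrowed.

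\subsection{The model and the assumptions}

Each vertex $v\in[n]=\{1,\dots,n\}$ carries $d_v^-\ge0$ labeled \emph{heads} and $d_v^+$ labeled \emph{tails}, where
\[
m=\sum_{v}d_v^-=\sum_v d_v^+ .
\]
Match the tails to the heads by a uniformly random bijection, and read each matched pair as an edge from the vertex of the tail to the vertex of the head. The resulting multigraph $G$ is the \emph{directed configuration model}. We put $\Delta^-=\max_v d_v^-$. The degrees depend on $n$, and the hypothesis of~\cite{CCPQ} is in force throughout.

\begin{assumption}\label{ass}
For some constants $\eta,C_0>0$ and $K\ge2$, and every $n$,
\[
2\le d_v^+\le K\quad\text{for all }v\in[n],\qquad\qquad
\sum_{v}(d_v^-)^{2+\eta}\le C_0n .
\]
\end{assumption}

\subsection{Definitions and notations}

An event holds \emph{with high probability} (whp) if its probability tends to $1$. Inequalities are asserted for large $n$, and implicit constants may depend on $\eta,C_0,K$. A \emph{path} is a sequence of consecutive directed edges, with repetitions allowed.

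The simple random walk on $G$ has transition matrix $P$, where $P(x,y)$ is the number of edges from $x$ to $y$ divided by $d_x^+$. Let $\pi$ be a stationary distribution of $P$. It is unique whp, by Proposition~\ref{prop:mix} below. Set $\pi_{\max}=\max_y\pi(y)$ and
\[
\muin(v)=\frac{d_v^-}{m},\qquad L=\lceil\log_2n\rceil,\qquad T=L^8 .
\]
We write $\|\nu-\nu'\|_{\tv}=\max_{S\subset[n]}|\nu(S)-\nu'(S)|$ for the total variation distance.

\subsection{Results}

Theorems~\ref{th:max}, \ref{th:PL} and~\ref{th:PR} are Theorems~1.4, 1.7 and~1.9 of~\cite{CCPQ}. All numbered references to that paper are to its arXiv version of April 2021.

\subsubsection{Extremal values of the stationary distribution}

\begin{theorem}\label{th:max}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}[\upshape(i)]
\item For an absolute constant $C$, whp $\pi_{\max}\le C\log(n)\,\Delta^-/m$.
\item If $\Delta^-\to\infty$ and $\eps>0$, then whp $\pi_{\max}\ge(1-\eps)\,\Delta^-/m$.
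\end{enumerate}
\end{theorem}

\subsubsection{Power-law behavior}

Let $\phi$ and $\psi$ be the empirical distributions of the in-degrees and of the rescaled stationary values, so that
\[
\phi(u,\infty)=\tfrac1n\,|\{v:d_v^->u\}|,\qquad
\psi(u,\infty)=\tfrac1n\,|\{v:n\pi(v)>u\}| .
\]

\begin{definition}\label{def:PL}
The sequence $\phi=\phi_n$ has \emph{power-law behavior with index $\kappa$} if, for each $\eps>0$ and each $a\in(0,1/\kappa)$, all large $n$ satisfy
\begin{equation}\label{eq:PL}
n^{-a\kappa-\eps}\le\phi(n^a,\infty)\le n^{-a\kappa+\eps},\qquad
\phi(n^{1/\kappa+\eps},\infty)=0 .
\end{equation}
A sequence of random empirical distributions has this behavior \emph{whp} if, for each $\eps>0$ and each $a_0<1/\kappa$, whp it satisfies~\eqref{eq:PL} in place of $\phi$, with the upper bound valid for all $a>0$ and the lower bound valid for all $a\in(0,a_0]$.
\end{definition}

\begin{theorem}\label{th:PL}
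Under Assumption~\ref{ass}, if $\phi$ has power-law behavior with index $\kappa>2$, then whp so does $\psi$, with the same index.
\end{theorem}

\begin{remark}
In~\cite{CCPQ} the lower bound is stated for $a\in(0,1/\kappa)$ and proved with $a$ fixed. Definition~\ref{def:PL} covers every such $a$. One cannot ask for uniformity up to $1/\kappa$. Indeed, \eqref{eq:PL} allows $\Delta^-\le n^{1/\kappa}/\log^2n$, and then Theorem~\ref{th:max}(i) shows that whp $\psi(n^a,\infty)=0$ for some $a=a_n<1/\kappa$.
\end{remark}

\subsubsection{PageRank surfer}

Given $\alpha\in(0,1)$ and a probability distribution $\lambda$ on $[n]$, the PageRank score $\pi_{\alpha,\lambda}$ is the unique probability distribution with
\begin{equation}\label{eq:PR}
\pi_{\alpha,\lambda}=\alpha\lambda+(1-\alpha)\,\pi_{\alpha,\lambda}P .
\end{equation}
Let $\psi_{\alpha,\lambda}$ be the empirical distribution of the numbers $n\pi_{\alpha,\lambda}(v)$. As in~\cite[Remark~1.10]{CCPQ}, we allow $\alpha$ to depend on $n$.

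\begin{theorem}\label{th:PR}
Under Assumption~\ref{ass}, let $\phi$ have power-law behavior with index $\kappa>2$. Suppose that $\limsup_n\alpha_n<1$, and that $\lambda(v)=n^{-1+o(1)}$ uniformly in $v$. Then whp $\psi_{\alpha,\lambda}$ has power-law behavior with index $\kappa$.
\end{theorem}

\subsubsection{A pointwise bound}

A vertex $z$ has mass $d_z^-/m$ under $\muin$, and passes the fraction $P^j(z,y)$ of it to $y$ in $j$ steps. Our main estimate says that $\pi(y)$ is controlled by the \emph{largest single} contribution of this kind. Define
\begin{equation}\label{eq:W}
W(y)=\max_{z\in[n],\ 0\le j\le T}\ (j+1)^3\,d_z^-\,P^j(z,y).
\end{equation}

\begin{theorem}\label{th:point}
Under Assumption~\ref{ass}, whp
\[
m\,\pi(y)\le300\log(n)\,W(y)\qquad\text{for all }y\in[n].
\]
\end{theorem}

The function $W$ is easy to handle. Bound the maximum in~\eqref{eq:W} by a sum, and use $\sum_yP^j(z,y)^p\le1$. This gives, for every realization of $G$ and every $p\ge1$,
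\begin{equation}\label{eq:Wp}
\sum_yW(y)^p\le(T+1)^{3p+1}\sum_z(d_z^-)^p .
\end{equation}
The upper bounds in Theorems~\ref{th:PL} and~\ref{th:PR} will come from the case $p=\kappa$. The upper bound in Theorem~\ref{th:max} will come from the fact that whp $\max_yW(y)\le16\Delta^-$.

\begin{remark}
Theorem~\ref{th:point} and~\eqref{eq:Wp} show that whp $\|m\pi\|_p\le\log^{34}(n)\,\|d^-\|_p$ for all $p\ge1$, with no power-law hypothesis. Taking $p=2+\eta$ gives, whp, $\psi(u,\infty)\le u^{-2-\eta}\log^{O(1)}(n)$ for all $u>0$. This sharpens~\cite[Remark~1.8]{CCPQ}, where the loss is $n^\eps$.
\end{remark}

\subsection{Motivation and related work}\label{sec:related}

For bounded degrees, Bordenave, Caputo and Salez~\cite{BCS18} proved cutoff and described the typical values of $\pi$; see also~\cite{BCS19}. The extreme values were then analyzed by Caputo and Quattropani~\cite{CQ} and by Cai and Perarnau~\cite{CP}. The second eigenvalue of $P$ is studied in~\cite{Coste,BZ}, under degree restrictions that exclude polynomially large in-degrees. On the PageRank side, the power law for the score of a typical vertex is treated in~\cite{CLO,GHL}. For undirected graphs, Henning, van der Hofstad and Litvak~\cite{HHL} bound the rescaled PageRank of each vertex by its degree. Theorem~\ref{th:point} plays a similar role here, with $W$ in place of the degree.

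The closest work is~\cite{CCPQ}, which contains the only earlier proof of Theorems~\ref{th:max}, \ref{th:PL} and~\ref{th:PR} that we know of. The present proof departs from it in three places.

\emph{Mixing.} In~\cite{CCPQ}, $\pi$ is approximated by means of the cutoff theorem. This takes a uniform law of large numbers for path weights, size bounds for all in-neighborhoods, and pointwise concentration for a class of ``nice'' paths. We only show that the time-averaged laws from any two starting points overlap by an inverse power of $\log n$. None of those three ingredients is needed for that.

\emph{Lower bounds.} In~\cite{CCPQ}, $P^t(x,y)$ is bounded below simultaneously for all locally tree-like $x$. This is combined with a Galton--Watson coupling, a branching martingale, and a bound on the stationary mass of all small sets. We compute the first two moments of a single random variable.

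\emph{Upper bounds.} In~\cite{CCPQ} there is one moment estimate for the maximum, a second one for the vertices outside a ``skeleton'' grown from the high-degree vertices, and an adaptation of both to PageRank. We prove one moment estimate, on the event $\{W(y)\le A\}$. On this event no analysis of long paths or of cycles is required. The PageRank bounds then follow by algebra.

Several tools are inherited. The computation of moments by annealed walks and the exploration of out-neighborhoods by weight come from~\cite{BCS18,BCS19}, as do both parts of the collision estimate in Lemma~\ref{lem:out}. Annealed moments were applied to extreme stationary values in~\cite{CQ}. Our Lemma~\ref{lem:moment} follows~\cite[Lemma~6.1]{CCPQ} in using about $\log n$ walks, splitting at the last entry into the revealed graph, and counting entry points by their distance to $y$. The function $W$ was suggested by the skeleton of~\cite[Section~7.1]{CCPQ}. Growing two neighborhoods until they meet is the classical method for diameters~\cite{BF}, and the passage from overlap to mixing is due to Dobrushin~\cite{Dob}.

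No result about random graphs is quoted in the proofs. The only concentration inequality we cite is the Azuma--Hoeffding inequality for permutations, stated in Section~\ref{sec:SG}. We do not reprove the auxiliary results of~\cite{CCPQ}, such as cutoff and the limit law of the typical values.

\section{Preliminary results}

\subsection{Bounded moments}

Assumption~\ref{ass} gives $2n\le m\le Kn$ and $\sum_v(d_v^-)^2\le C_0n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vol}
\sum_{v\in S}d_v^-\le\sqrt{C_0\,n\,|S|}\qquad\text{for all }S\subset[n].
\end{equation}
The vertices of in-degree at least $2$ carry at least $m-n\ge n$ heads. By~\eqref{eq:vol}, therefore,
\begin{equation}\label{eq:two}
|\{v:d_v^-\ge2\}|\ge n/C_0 .
\end{equation}
Finally, with $\delta=\eta/(16+8\eta)$,
\begin{equation}\label{eq:Delta}
\Delta^-\le(C_0n)^{1/(2+\eta)}=O(n^{1/2-4\delta}).
\end{equation}
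We fix $h=\lfloor\delta\log_Kn\rfloor$. Then $K^h\le n^\delta$, while $2^h$ grows at least like a positive power of $n$.

\subsection{Sequential generation}\label{sec:SG}

We reveal $G$ one edge at a time, by choosing an unmatched tail and looking up its head. The choice of tail may depend on the edges seen so far and on independent randomness. At every stage, the rest of the matching is conditionally uniform.

We also use the following form of the Azuma--Hoeffding inequality~\cite{Mau,McD}. Let $Z$ be a function of a uniform bijection between two sets of size $N$, and suppose that exchanging two images changes $Z$ by at most $b$. Then
\begin{equation}\label{eq:azuma}
\P(Z\le\E Z-r)\le\exp\Big(-\frac{r^2}{2b^2N}\Big),\qquad r>0 .
\end{equation}

\subsection{Out-neighborhoods}\label{sec:out}

Put $\theta=L^4/n$. The \emph{exploration from $x$} grows a directed tree with vertex set $V_x$, starting from the root $x$, which has weight $\w(x)=1$. Each tail $e$ of a tree vertex $v$ has weight $\w(e)=\w(v)/d_v^+$, and its \emph{generation} is one more than the depth of $v$. The tails are processed by increasing generation, with ties broken in a fixed order, as follows.
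\begin{itemize}
\item If $\w(e)<\theta$, then $e$ is \emph{frozen} and its head is not revealed.
\item Otherwise its head is revealed. If it belongs to a vertex outside the tree, that vertex joins the tree as a child of $v$, with weight $\w(e)$. If not, $e$ is a \emph{collision} and the tree is unchanged.
\end{itemize}
Let $U_x$ be the set of frozen tails.

The weight of a tail is the probability that the walk from $x$ follows the tree up to that tail and then takes it. So each generation has total weight at most $1$, and weights in generation $j$ lie in $[K^{-j},2^{-j}]$. Tree vertices have weight at least $\theta$, so all tails have weight at least $\theta/K>2^{-L}$. We record three consequences.
\begin{enumerate}[(a)]
\item All generations are smaller than $L$. Hence the tails have total weight at most $L$, at most $L/\theta=n/L^3$ edges are revealed, and $|V_x|\le1+n/L^3$.
\item The weights of the frozen tails and of the collisions add up to $1$.
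\item Since $K^{-h}\ge\theta$, the first $h$ generations contain no frozen tail. They therefore reveal every path of length at most $h$ from $x$.
\end{enumerate}

\begin{lemma}\label{lem:out}
With high probability, for all $x,y\in[n]$ and $j\ge0$,
\[
P^j(x,y)\le2^{1-\min(j,h)}\qquad\text{and}\qquad|U_x|\ge\frac1{4\theta}.
\]
\end{lemma}

\begin{proof}
Fix $x$. The first $h$ generations contain at most $2n^\delta$ tails. Given the past, each of them is a collision with probability $O(n^\delta\Delta^-/n)$. By~\eqref{eq:Delta}, the probability of two such collisions is $O\big((n^{2\delta}\Delta^-/n)^2\big)=o(1/n)$.

Let $\Lambda$ be the total weight of the collisions in the later generations. By~(a) and~\eqref{eq:vol}, a tail whose head is being revealed is a collision with conditional probability at most
\[
q=\frac{\sqrt{C_0n(1+n/L^3)}}{m-n/L^3}=O(L^{-3/2}).
\]
If $e$ is such a tail in a generation after $h$, and $\xi_e$ is its collision indicator, then $2^h\w(e)\le1$ and
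\[
\E\big[\exp(2^h\w(e)\xi_e)\,\big|\,\text{past}\big]\le1+2q\,2^h\w(e)\le\exp\big(2q\,2^h\w(e)\big).
\]
So the running product of the factors $\exp(2^h\w(e)(\xi_e-2q))$ is a supermartingale. The weights sum to at most $L$, hence $\E\exp(2^h(\Lambda-2qL))\le1$. As $qL\to0$, we get
\[
\P(\Lambda\ge1/4)\le\exp(-2^h/8)=o(1/n).
\]

By a union bound, whp every $x$ has $\Lambda<1/4$ and at most one collision in the first $h$ generations. Assume this. The early collision has weight at most $1/2$, so by~(b) the frozen tails have total weight at least $1/4$. Each weighs less than $\theta$, which gives the bound on $|U_x|$.

For $j\le h$, by~(c), the paths of length $j$ from $x$ to $y$ lie in a directed tree with at most one extra edge. At most one of them avoids the extra edge. A path that uses this edge is determined by the number of times it does so, and this number is determined by $j$. So there are at most two paths, and $P^j(x,y)\le2^{1-j}$. For $j>h$, use $P^j(x,y)\le\max_zP^h(z,y)$.
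\end{proof}

\section{Random walk}

\subsection{The annealed law}\label{sec:annealed}

Let $t\le T$ and $k\le L^2$. Given $G$, run $k$ independent walks of length $t$, each started from $\muin$. Under the joint law of the graph and the walks, every event $\mathcal E$ that depends only on $G$ satisfies
\begin{equation}\label{eq:annealed}
\E\big[\ind_{\mathcal E}\,(\muin P^t(y))^k\big]=\P(\mathcal E\text{ holds and all $k$ walks end at }y).
\end{equation}
We observe the walks one after another, and reveal an edge only when a walk uses it. A \emph{move} is either a step or, at time $0$, the choice of a starting vertex. A move is \emph{fresh} if it occurs at time $0$ or uses a tail that has not been used before. At most $kT=o(m)$ edges are revealed. So, given the past and the tail used,
\begin{equation}\label{eq:fresh}
\P(\text{a fresh move lands on }z)\le\frac{d_z^-}{m-kT}=(1+o(1))\frac{d_z^-}m .
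\end{equation}
Every walk has a last fresh move, after which it follows edges that are already revealed.

\subsection{Mixing time}

Define
\[
R=\frac1L\sum_{j=0}^{L-1}P^j,\qquad Q=R^{L^7}.
\]
Thus $Q$ is a convex combination of $P^0,\dots,P^T$ with deterministic coefficients.

\begin{proposition}\label{prop:mix}
With high probability, $\pi$ is the only stationary distribution of $P$, and $\|\nu Q-\pi\|_{\tv}\le n^{-2}$ for every probability distribution $\nu$ on $[n]$.
\end{proposition}

\begin{proof}
Let $S_x$ consist of $V_x$ and of the vertices to which the tails in $U_x$ lead in $G$. By Section~\ref{sec:out}, the walk from $x$ reaches each $v\in S_x$ along some path of length less than $L$ with probability at least $\theta/K$. Therefore
\begin{equation}\label{eq:Rlow}
R(x,v)\ge\frac{\theta}{KL},\qquad v\in S_x .
\end{equation}
We claim that, for some constant $c>0$, whp
\begin{equation}\label{eq:meet}
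|S_x\cap S_{x'}|\ge cn/L^8\qquad\text{for all }x,x'\in[n].
\end{equation}

Fix $x,x'$. Run the exploration from $x$ and then the one from $x'$, looking up any edge that is already known, and condition on the outcome. By Lemma~\ref{lem:out} and a union bound, it suffices to show that the inequality in~\eqref{eq:meet} fails with conditional probability $o(n^{-2})$ whenever $|U_x|,|U_{x'}|\ge1/(4\theta)$.

If $|V_x\cap V_{x'}|\ge1/(8K\theta)$, the inequality already holds. Otherwise, let $F$ be the set of tails in $U_x$ whose vertex is not in $V_{x'}$, and define $F'$ symmetrically. These are disjoint sets of unmatched tails, each of size at least $1/(8\theta)=n/(8L^4)$. By~\eqref{eq:two} and~(a), at least $n/(2C_0)$ vertices outside $V_x\cup V_{x'}$ have in-degree at least $2$, and all their heads are unmatched. Let $Z$ count those among them whose first head is matched into $F$ and whose second head is matched into $F'$. Then $Z\le|S_x\cap S_{x'}|$, and the conditional mean satisfies
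\[
\E Z\ge\frac n{2C_0}\cdot\frac{|F|\,|F'|}{m^2}\ge\frac{2cn}{L^8}
\]
for a suitable $c>0$. Exchanging two images changes $Z$ by at most $2$. By~\eqref{eq:azuma}, the conditional probability that $Z<cn/L^8$ is at most $\exp(-c^2n^2/(8mL^{16}))=o(n^{-2})$. This proves~\eqref{eq:meet}.

From~\eqref{eq:Rlow} and~\eqref{eq:meet},
\[
\sum_v\min\{R(x,v),R(x',v)\}\ge\frac c{KL^5}\qquad\text{for all }x,x'.
\]
So one step of $R$ from any two states can be coupled to agree with probability at least $c/(KL^5)$. Every stationary distribution of $P$ is stationary for $R$. It follows that there is only one, and that
\[
\|\nu Q-\pi\|_{\tv}\le\Big(1-\frac c{KL^5}\Big)^{L^7}\le\exp(-cL^2/K)\le n^{-2}.\qedhere
\]
\end{proof}

\section{Lower bounds}

\begin{lemma}\label{lem:second}
Uniformly in $0\le t\le T$ and in the vertices $y$ with $d_y^-\ge1$,
\[
\E\Big[\Big(1-\frac{m\,\muin P^t(y)}{d_y^-}\Big)_+\Big]\le\sqrt{\frac{C_0}{d_y^-}}+o(1).
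\]
\end{lemma}

\begin{proof}
Write $d=d_y^-$. Call a walk of length $t$ \emph{good} if it repeats no vertex and ends at $y$. Let $Y$ be the probability, given $G$, that the walk from $\muin$ is good. Then $Y\le\muin P^t(y)$. As in~\eqref{eq:annealed}, $\E Y$ and $\E Y^2$ are the probabilities that one and two annealed walks, respectively, are good.

The moves of the first walk are fresh until it repeats a vertex. By~\eqref{eq:fresh} and~\eqref{eq:Delta}, the probability that it repeats a vertex or visits $y$ before time $t$ is $O(T^2\Delta^-/m)=o(1)$. If neither happens, its last move is fresh and all heads of $y$ are available. Hence
\begin{equation}\label{eq:first}
\E Y\ge(1-o(1))\,d/m .
\end{equation}

Suppose that the first walk is good, and list its vertices backwards as $z_0=y,z_1,\dots,z_t$. Let the second walk be good too, with last fresh move at time $t-j$. It never repeats an edge, so its last $j$ edges belong to the first walk. That fresh move must therefore land on $z_j$, and be followed by $j$ prescribed steps. By~\eqref{eq:fresh},
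\[
\P(\text{second walk good}\mid\text{first walk})\le\frac{1+o(1)}m\Big(d+\sum_{j=1}^t2^{-j}d_{z_j}^-\Big).
\]
The first walk is good with probability at most $(1+o(1))d/m$. For $j\ge1$, it is good with $z_j=z$ with probability at most $(1+o(1))\,d_z^-d/m^2$, since two specified fresh moves must land on $z$ and on $y$. Averaging over the first walk gives
\[
\E Y^2\le\frac{1+o(1)}{m^2}\Big(d^2+d\sum_z\frac{(d_z^-)^2}m\Big)\le(1+o(1))\frac{d^2+C_0d}{m^2}.
\]
Together with~\eqref{eq:first}, this yields $\E[(1-mY/d)^2]\le C_0/d+o(1)$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{cor:lower}
Fix $\eps>0$, and let $S=S_n\subset[n]$ be nonempty deterministic sets with $\min_{y\in S}d_y^-\to\infty$. Then whp at least half of the vertices $y\in S$ satisfy $\pi(y)\ge(1-\eps)\,d_y^-/m$.
\end{corollary}

\begin{proof}
By convexity, Lemma~\ref{lem:second} also holds with $Q$ in place of $P^t$. By Markov's inequality, the bound $\muin Q(y)\ge(1-\eps/2)\,d_y^-/m$ fails with probability $o(1)$, uniformly in $y\in S$. So the expected number of failures is $o(|S|)$, and whp there are fewer than $|S|/2$. Proposition~\ref{prop:mix} lets us replace $\muin Q(y)$ by $\pi(y)$ at a cost $n^{-2}\le\eps/(2m)$.
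\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}(ii)]
Apply Corollary~\ref{cor:lower} to a single vertex of in-degree $\Delta^-$.
\end{proof}

\section{Upper bounds}

\begin{lemma}\label{lem:moment}
Let $k=\lceil4\log n\rceil$. For all $y\in[n]$, $0\le t\le T$ and $A\ge1$,
\[
\E\big[\ind_{\{W(y)\le A\}}\,(\muin P^t(y))^k\big]\le\Big(\frac{9kA}m\Big)^k .
\]
\end{lemma}

\begin{proof}
Let $D$ be a partial matching, viewed as a digraph on $[n]$. Write $P_D(u,v)$ for the number of its edges from $u$ to $v$, divided by $d_u^+$. Write $r_D(v)$ for the number of its edges that end at $v$, and put $\ex(D)=\sum_v(r_D(v)-1)_+$. Call $D$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\ex(D)\le2k\qquad\text{and}\qquad
d_z^-\,P_D^j(z,y)\le\frac A{(j+1)^3}\quad\text{for all }z\in[n],\ 0\le j\le T .
\end{equation}
Deleting edges preserves admissibility. If $D$ is admissible, then
\begin{equation}\label{eq:ball}
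|\{z:\dist_D(z,y)\le j\}|\le(j+1)(2k+1),
\end{equation}
where $\dist_D(z,y)$ is the length of a shortest path from $z$ to $y$ in $D$. Indeed, the number of vertices at distance $i+1$ exceeds the number at distance $i$ by at most the sum of $(r_D(v)-1)_+$ over the latter. So at most $1+\ex(D)$ vertices lie at any given distance.

Run $k$ annealed walks of length $t$, and let $D_i$ be the digraph revealed by the first $i$ of them. Let $B_i$ be the event that these $i$ walks all end at $y$ and that $D_i$ is admissible. Then $B_i\subset B_{i-1}$. Since $P_{D_k}\le P$ entrywise, the event $W(y)\le A$ implies the second condition in~\eqref{eq:adm} for $D_k$. By~\eqref{eq:annealed}, the expectation in the lemma is at most
\begin{equation}\label{eq:split}
\P(\ex(D_k)>2k)+\P(B_k).
\end{equation}

The quantity $\ex$ grows, by one, only when a fresh step lands on the endpoint of an earlier edge. There are at most $kT$ steps, and each does this with conditional probability at most $2kT\Delta^-/m$. By a union bound and~\eqref{eq:Delta},
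\begin{equation}\label{eq:ex}
\P(\ex(D_k)>2k)\le\Big(\frac{2k^2T^2\Delta^-}m\Big)^{2k}\le m^{-k}.
\end{equation}

Now condition on the first $i-1$ walks. We bound the probability that $B_i$ holds and that the $i$-th walk makes its last fresh move at time $t-j$. Condition also on everything before that move, and on the tail it uses if $j<t$. Let $D$ and $D'$ be the revealed digraphs just before and just after the move, and let $z$ be the vertex where it lands. On the event in question, $D'=D_i$ is admissible, hence so is $D$, and $D'$ contains a path of length $j$ from $z$ to $y$. A shortest path from $z$ uses no edge that ends at $z$, so in fact $\dist_D(z,y)\le j$.

By~\eqref{eq:ball}, this leaves at most $(j+1)(2k+1)$ candidates for $z$, and they are determined by $D$. The move lands on a given candidate with probability at most $2d_z^-/m$. Given the move, and provided that $D'$ is admissible, the walk ends at $y$ with no further fresh move with probability
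\[
P_{D'}^j(z,y)\le\frac A{(j+1)^3\,d_z^-}.
\]
The factors $d_z^-$ cancel. Summing over $z$ and $j$, we find
\[
\P(B_i\mid\text{first $i-1$ walks})\le\sum_{j=0}^t(j+1)(2k+1)\,\frac{2A}{m(j+1)^3}\le\frac{8kA}m .
\]
Hence $\P(B_k)\le(8kA/m)^k$. Inserting this and~\eqref{eq:ex} into~\eqref{eq:split} completes the proof.
\end{proof}

\begin{corollary}\label{cor:upper}
With high probability, $m\,\muin P^t(y)\le250\log(n)\,W(y)$ for all $y\in[n]$ and $0\le t\le T$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:moment} and Markov's inequality,
\[
\P\big(W(y)\le A,\ m\,\muin P^t(y)>25kA\big)\le(9/25)^k\le n^{-4}.
\]
So whp none of these events occurs for $y\in[n]$, $t\le T$ and $A\in[n]$. If $d_y^-=0$, then $\muin P^t(y)=0$. Otherwise $1\le W(y)\le(T+1)^3\Delta^-\le n$, and we take $A=\lceil W(y)\rceil\le2W(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:point}]
If $d_y^-=0$, then $\pi(y)=0$. Otherwise $W(y)\ge1$. By Proposition~\ref{prop:mix} and Corollary~\ref{cor:upper}, whp all such $y$ satisfy
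\[
m\,\pi(y)\le m\,\muin Q(y)+mn^{-2}\le300\log(n)\,W(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}(i)]
We have $(j+1)^32^{1-j}\le16$ for all integers $j\ge0$, and $(T+1)^32^{1-h}\to0$. By Lemma~\ref{lem:out}, whp $W(y)\le16\Delta^-$ for all $y$. Theorem~\ref{th:point} then gives the claim with $C=4800$.
\end{proof}

\section{Power-law behavior: Proof of Theorem~\ref{th:PL}}

The following lemma serves for both $\pi$ and PageRank.

\begin{lemma}\label{lem:transfer}
Let $\phi$ have power-law behavior with index $\kappa>2$, and let $\nu$ be a probability distribution on $[n]$ that depends on $G$. Suppose that, for some deterministic $\beta_n=n^{o(1)}$:
\begin{enumerate}[\upshape(i)]
\item whp $n\nu(y)\le\beta_n(1+W(y))$ for all $y$;
\item for any sets $S$ as in Corollary~\ref{cor:lower}, whp $n\nu(y)\ge d_y^-/\beta_n$ for at least half of the vertices $y\in S$.
\end{enumerate}
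Then whp the empirical distribution $\psi_\nu$ of the numbers $n\nu(y)$ has power-law behavior with index $\kappa$.
\end{lemma}

\begin{proof}
Fix an integer $r\ge2$. By~\eqref{eq:PL}, $(\Delta^-)^\kappa\le n^{1+1/r}$. So each vertex satisfies either $(d_v^-)^\kappa\le n^{1/r}$, or $n^{i/r}<(d_v^-)^\kappa\le n^{(i+2)/r}$ for some $1\le i<r$. Again by~\eqref{eq:PL}, the $i$-th range contains at most $n^{1-(i-1)/r}$ vertices. Thus $\sum_v(d_v^-)^\kappa\le rn^{1+3/r}$. As $r$ is arbitrary, this sum is at most $n^{1+o(1)}$.

Fix $\eps>0$. By~(i) and~\eqref{eq:Wp} with $p=\kappa$, whp $\sum_y(n\nu(y))^\kappa\le n^{1+\eps}$. On this event,
\[
\psi_\nu(n^a,\infty)\le n^{-a\kappa+\eps}\qquad\text{for all }a>0 .
\]
For $a=1/\kappa+\eps$ the right side is less than $1/n$, so the left side is zero.

For the lower bound, fix $a_0<1/\kappa$, and choose $\gamma>0$ with $a_0+2\gamma<1/\kappa$ and $(2\kappa+1)\gamma<\eps$. Let $b$ range over the finitely many multiples of $\gamma$ in $(0,1/\kappa)$. The set $\{y:d_y^->n^b\}$ has at least $n^{1-b\kappa-\gamma}$ elements. By~(ii), whp, for every such $b$ at least half of them satisfy $n\nu(y)>n^{b-\gamma}$. Given $a\in(0,a_0]$, take $b\in[a+\gamma,a+2\gamma]$ to obtain
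\[
\psi_\nu(n^a,\infty)\ge\tfrac12\,n^{-a\kappa-(2\kappa+1)\gamma}\ge n^{-a\kappa-\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:PL}]
Apply Lemma~\ref{lem:transfer} with $\nu=\pi$ and $\beta_n=300\log n$. Since $n\le m\le Kn$, condition~(i) follows from Theorem~\ref{th:point}, and condition~(ii) from Corollary~\ref{cor:lower} with $\eps=1/2$.
\end{proof}

\section{Power-law for PageRank: Proof of Theorem~\ref{th:PR}}

We check the two conditions of Lemma~\ref{lem:transfer} for $\nu=\pi_{\alpha,\lambda}$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme values of $\lambda$; both are $n^{-1+o(1)}$. Summing over the edges that end at $y$ gives
\begin{equation}\label{eq:lamP}
\lambda_{\min}\,d_y^-/K\le\lambda P(y)\le\lambda_{\max}\,d_y^-=m\lambda_{\max}\,\muin(y).
\end{equation}
Iterating~\eqref{eq:PR} gives, for every $t\ge0$,
\begin{equation}\label{eq:iter}
\nu=\sum_{s=0}^{t-1}\alpha(1-\alpha)^s\lambda P^s+(1-\alpha)^t\,\nu P^t .
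\end{equation}

\subsection{Lower bound}

If $\alpha\ge1/(2T)$, keep only the term $s=1$ in~\eqref{eq:iter} with $t=2$. By~\eqref{eq:lamP}, every $y$ satisfies
\[
n\nu(y)\ge\frac{(1-\alpha)\,n\lambda_{\min}}{2KT}\,d_y^-=n^{-o(1)}d_y^- .
\]
If $\alpha<1/(2T)$, then~\eqref{eq:iter} gives $\nu\ge\frac12\nu P^t$ for all $t\le T$, and hence $\nu\ge\frac12\nu Q$. By Proposition~\ref{prop:mix}, whp $\nu(y)\ge\frac12(\pi(y)-n^{-2})$ for all $y$, and Corollary~\ref{cor:lower} applies. In both cases condition~(ii) holds.

\subsection{Upper bound}

By~\eqref{eq:lamP} and Corollary~\ref{cor:upper}, whp, for all $y$ and $1\le s\le T$,
\[
\lambda P^s(y)\le m\lambda_{\max}\,\muin P^{s-1}(y)\le250\,\lambda_{\max}\log(n)\,W(y).
\]
Then~\eqref{eq:iter} yields, for all $t\le T$,
\[
\nu(y)\le\lambda_{\max}\big(1+250\log(n)\,W(y)\big)+\nu P^t(y).
\]
Averaging over $t$ with the coefficients of $Q$ turns the last term into $\nu Q(y)$. By Proposition~\ref{prop:mix} and Theorem~\ref{th:point}, whp, for all $y$,
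\[
\nu Q(y)\le\pi(y)+n^{-2}\le\frac{300\log(n)\,W(y)}m+n^{-2}.
\]
This gives condition~(i), and completes the proof of Theorem~\ref{th:PR}.\qed

\section{Future research directions}

Two questions from~\cite{CCPQ} are not settled here. The first is whether the factor $\log n$ in Theorem~\ref{th:max}(i) can be removed when $\Delta^-$ grows quickly. In our proof this factor is the number of walks in Lemma~\ref{lem:moment}. That lemma charges every candidate entry point the largest contribution allowed by $W$, although few vertices have large in-degree. An improvement would have to use this.

The second question concerns in-degrees of unbounded variance. The proofs above use the moment hypothesis only through $\sum_v(d_v^-)^2=O(n)$ and $\Delta^-\le n^{1/2-c}$ for some $c>0$. For a power law of index $\kappa\in(1,2)$ both bounds fail, and Lemmas~\ref{lem:out} and~\ref{lem:second} in particular would need substitutes.

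\begin{thebibliography}{99}

\bibitem{BF} B.~Bollob\'as and W.~Fernandez de la Vega.
The diameter of random regular graphs.
\emph{Combinatorica} 2 (1982), 125--134.

\bibitem{BCS18} C.~Bordenave, P.~Caputo and J.~Salez.
Random walk on sparse random digraphs.
\emph{Probab. Theory Related Fields} 170 (2018), 933--960.

\bibitem{BCS19} C.~Bordenave, P.~Caputo and J.~Salez.
Cutoff at the ``entropic time'' for sparse Markov chains.
\emph{Probab. Theory Related Fields} 173 (2019), 261--292.

\bibitem{BZ} C.~Bordenave and Y.~Zhu.
A second eigenvalue lower bound for the directed configuration model.
arXiv:2611.07104, 2026.

\bibitem{CCPQ} X.~S. Cai, P.~Caputo, G.~Perarnau and M.~Quattropani.
Rankings in directed configuration models with heavy tailed in-degrees.
\emph{Ann. Appl. Probab.} 33 (2023), 5613--5667. arXiv:2104.08389.

\bibitem{CP} X.~S. Cai and G.~Perarnau.
Minimum stationary values of sparse random directed graphs.
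arXiv:2010.07246, 2020.

\bibitem{CQ} P.~Caputo and M.~Quattropani.
Stationary distribution and cover time of sparse directed configuration models.
\emph{Probab. Theory Related Fields} 178 (2020), 1011--1066.

\bibitem{CLO} N.~Chen, N.~Litvak and M.~Olvera-Cravioto.
Generalized PageRank on directed configuration networks.
\emph{Random Structures Algorithms} 51 (2017), 237--274.

\bibitem{Coste} S.~Coste.
The spectral gap of sparse random digraphs.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 644--684.

\bibitem{Dob} R.~L. Dobrushin.
Central limit theorem for nonstationary Markov chains.~I.
\emph{Theory Probab. Appl.} 1 (1956), 65--80.

\bibitem{GHL} A.~Garavaglia, R.~van der Hofstad and N.~Litvak.
Local weak convergence for PageRank.
\emph{Ann. Appl. Probab.} 30 (2020), 40--79.

\bibitem{HHL} F.~Henning, R.~van der Hofstad and N.~Litvak.
Power-law hypothesis for PageRank on undirected graphs.
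arXiv:2407.13730, 2024.

\bibitem{Mau} B.~Maurey.
Construction de suites sym\'etriques.
\emph{C. R. Acad. Sci. Paris S\'er. A--B} 288 (1979), A679--A681.

\bibitem{McD} C.~McDiarmid.
Concentration.
In \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

\end{thebibliography}
\end{document}
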